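\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The heat equation with white-noise boundary forcing on the critical square: an exact Bergman-space criterion}
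\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the heat equation on $(0,\pi)$ with independent white noises as Dirichlet or Neumann data. Micu, Roven\c{t}a and Tucsnak proved that its trajectories are continuous in certain weighted Bergman spaces on rhombi strictly thinner than the square $D$ with diagonal $(0,\pi)$. We work on $D$ itself. For every $p\in(0,\infty)$ we find all measures $\mu$ on $D$ for which the stochastic convolution is continuous in $L^p(\mu)$. The criterion consists of an integrability condition, which governs each fixed time, and a Carleson condition of Dini type. When only the first holds, the solution leaves the space at a dense set of random times.

We also find the exact range of power weights for which the Hilbertian Bergman spaces, on the square and on the rhombi, are state spaces of the equation. Finally, almost surely, $\partial D$ is a natural boundary of the solution at all positive times simultaneously.
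\end{abstract}

\noindent{\small\textbf{MSC2020:} 60H15, 35R60, 30H20, 60G17. \textbf{Keywords:} heat equation, boundary white noise, Bergman spaces, Carleson measures, exceptional times, operator semigroups.}

\tableofcontents

\section{Introduction}

This paper determines which weighted Bergman norms are finite, and continuous in time, along the solution of
\begin{equation}\label{eq:D}
\left\{\begin{aligned}
&\partial_t\psi(t,x)=\partial_x^2\psi(t,x) &&(t>0,\ 0<x<\pi),\\
&\psi(t,0)=\dot W^0_t,\quad \psi(t,\pi)=\dot W^\pi_t &&(t>0),\\
&\psi(0,x)=\psi_0(x) &&(0<x<\pi).
\end{aligned}\right.
\end{equation}
Here $W=(W^0,W^\pi)$ is a standard Brownian motion in $\R^2$. Da Prato and Zabczyk \cite{DZ} solved \eqref{eq:D} in Sobolev spaces of negative order. Weighted Lebesgue spaces on the real domain were used for such problems in \cite{AB,BGPR,GP}.

Complex analysis entered the subject through control theory. Put $\ell(x)=\min(x,\pi-x)$ and
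\[
D=\{x+iy:\ |y|<\ell(x)\},\qquad D_\Theta=\{x+iy:\ |y|<\ell(x)\tan\Theta\}\quad(0<\Theta<\pi/4).
\]
If the noise is replaced by $L^2$ controls, the reachable states form the Bergman space $A^2(D)$ of the square \cite{HKT,HO}, and the heat semigroup is strongly continuous on this space \cite{ELT}.

The work closest to ours is that of Micu, Roven\c{t}a and Tucsnak \cite{MRT}. Let $\rho(s)=|s|\,|\pi-s|$, and let $A^2_\delta(D_\Theta)$ be the Bergman space of the rhombus $D_\Theta$ with weight $\rho^\delta$. According to \cite[Theorem 2.2]{MRT}, if $0<\delta<1$, $\Theta<\pi/4$ and $\psi_0\in A^2_\delta(D_\Theta)$, then $\psi$ is continuous in $A^2_\delta(D_\Theta)$, and this fails for $\delta=0$ and for $\Theta=\pi/4$. Letting $\Theta$ increase, one sees that the noise produces a function holomorphic in $D$. But the theorem provides no state space on $D$, and it leaves open which weights and exponents are admissible.

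We show that the critical angle can be reached, and we describe all admissible weights. Let $d(s)=\operatorname{dist}(s,\partial D)$, and let $\mu$ be any locally finite positive measure on $D$. In the Hilbertian case our main result reads as follows.

\medskip
\noindent\emph{The solution of \eqref{eq:D} with $\psi_0=0$ is continuous in $L^2(\mu)$ if and only if}
\begin{equation}\label{eq:intro}
\int_D\frac{\dd\mu}{d^2}<\infty\qquad\text{and}\qquad
\int_0^1\ \sup_{d(s)\le r}\frac{\mu\big(B(s,d(s)/2)\big)}{d(s)^2}\ \frac{\dd r}{r}<\infty .
\end{equation}
\emph{If only the first condition holds, then the solution lies in $L^2(\mu)$ almost surely at each fixed time, yet almost every trajectory leaves $L^2(\mu)$ at a dense set of times.}
\medskip

Theorem \ref{th:main} gives the criterion for all $p\in(0,\infty)$. To allow an arbitrary initial datum in the space, one also needs the heat semigroup to act on it. We settle this for power weights when $p=2$. For example, the Bergman space of the whole square with weight $d^\alpha$ is a state space exactly when $1<\alpha<2$, and $A^2_\delta(D_\Theta)$ is one exactly when $0<\delta<2$. No larger domain can be used, since $\partial D$ is a natural boundary at all times.

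Several ideas come from earlier work. For processes with independent coordinates in $\ell^2$ or $\ell^p$, continuity criteria made of two conditions are due to Iscoe, Marcus, McDonald, Talagrand and Zinn \cite{IMMTZ} and to Fernique \cite{Fe}. Those results do not apply here, because two scalar noises drive the whole field. Proposition \ref{pr:carleson} adapts the Carleson embedding theorems of Hastings \cite{Ha} and Luecking \cite{Lu}. The exceptional times are constructed like the fast points of Orey and Taylor \cite{OT}. The use of the complexified image series and the reduction of the Neumann problem by differentiation follow \cite{MRT}. Lemma \ref{le:vertex} can be seen as a local form of the half-line isometry of Aikawa, Hayashi and Saitoh \cite{AHS}. On rhombi we deform contours as Ervedoza and Tendani-Soler do in \cite{ET}. The threshold $\delta=2$ corresponds to the known range of power weights for the Dirichlet Laplacian on a half-line, see \cite{LV}.

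\section{Notation, main results and plan of the proofs}

\subsection{Notation and statements}

We write $\dd A$ for area measure and $A^2(\Omega,w)$ for the holomorphic functions in $L^2(\Omega,w\dd A)$. A holomorphic function is identified with its trace on $(0,\pi)$. Constants implied by $\lesssim$ and $\asymp$ may depend on $p,\alpha,\delta,\Theta$ and on a time horizon $T\ge1$, but not on $\mu$. For $s=x+iy\in D$ put $a_s=x-|y|$ and $b_s=\pi-x-|y|$. Then
\begin{equation}\label{eq:geom}
\sqrt2\,d(s)=\min(a_s,b_s),\quad \Re s^2=a_s(\pi-b_s),\quad \pi-b_s\asymp|s|,\quad \pi-a_s\asymp|\pi-s|.
\end{equation}
Also $d\lesssim\rho$ on $D$, and $d\asymp\rho\asymp\ell(x)$ on $D_\Theta$.

The mild solution of \eqref{eq:D} is $\psi(t)=\T_t\psi_0+Z(t)$, where $\T$ is the Dirichlet heat semigroup and $Z$ is the stochastic convolution. We always use the version of $Z$ given by \eqref{eq:Z} below, which is smooth on $[0,\infty)\times D$ and holomorphic in $s$.

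For $n\ge1$ let $L_n=\{s\in D: 2^{-n-1}<d(s)\le 2^{-n}\}$. A \emph{cell of generation $n$} is a nonempty intersection of $L_n$ with a half-open dyadic square of side $2^{-n}$. For $j\ge0$ let $\mathcal Q_j$ be the finite family of cells of generations $2^j\le n<2^{j+1}$. These cells partition the layer
\[
E_j=\{s\in D:\ r_j^2<d(s)\le r_j\},\qquad r_j=2^{-2^j}.
\]
Given $0<p<\infty$ and a measure $\mu$ on $D$, set $\nu=d^{-p}\mu$ and
\[
\beta_j=\big\|(\nu(Q))_{Q\in\mathcal Q_j}\big\|_{\ell^q},\qquad
q=\begin{cases}2/(2-p)&(p<2),\\ \infty&(p\ge2).\end{cases}
\]
The two quantities that decide the matter are
\[
I(\mu)=\nu(D)=\int_D\frac{\dd\mu}{d^p},\qquad J(\mu)=\sum_{j\ge0}2^{jp/2}\beta_j .
\]

\begin{theorem}\label{th:main}
Let $0<p<\infty$, and let $\mu$ be a positive Borel measure on $D$ which is finite on compact sets.
\begin{enumerate}
\item[(a)] If $I(\mu)=\infty$, then for each $t>0$, almost surely, $Z(t)\notin L^p(\mu)$.
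\item[(b)] If $I(\mu)<\infty$ and $J(\mu)=\infty$, then for each $t>0$, almost surely, $Z(t)\in L^p(\mu)$. However, almost surely, $\{t: Z(t)\notin L^p(\mu)\}$ is a dense $G_\delta$ subset of $(0,\infty)$.
\item[(c)] If $I(\mu)<\infty$ and $J(\mu)<\infty$, then almost surely $Z\in C([0,\infty);L^p(\mu))$.
\end{enumerate}
The process $Z$ has a version continuous in $L^p(\mu)$ only in case {\rm(c)}. Moreover, for each $T\ge1$,
\begin{equation}\label{eq:two}
\E\sup_{0\le t\le T}\int_D|Z(t,s)|^p\dd\mu(s)\asymp I(\mu)+J(\mu).
\end{equation}
\end{theorem}

\begin{remark}\label{re:dini}
Let $p=2$ and $I(\mu)<\infty$. Let $\nu_n^*$ be the supremum of $\nu(Q)$ over the cells of generation at least $n$. For $2^j\le n<2^{j+1}$ we have $\beta_{j+1}\le\nu_n^*\le\sum_{i\ge j}\beta_i$. Hence $J(\mu)<\infty$ if and only if $\sum_n\nu_n^*<\infty$. Each cell is covered by boundedly many discs $B(s,d(s)/2)$ centred in it, and conversely each such disc near $\partial D$ is covered by boundedly many cells. This gives the form \eqref{eq:intro} of the criterion.
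\end{remark}

\begin{corollary}\label{co:weights}
Let $\omega\ge0$ be a locally bounded Borel function on $(0,\infty)$, and let $\alpha,\delta\in\R$. The process $Z$ is continuous in $L^p(\mu)$
\begin{enumerate}
\item[(i)] for $\mu=\omega(d)\dd A$, if and only if $\int_0^1\omega(r)r^{-p}\dd r<\infty$;
\item[(ii)] for $\mu=d^\alpha\rho^{\delta-\alpha}\dd A$, if and only if $\alpha>p-1$ and $\delta>p-2$;
\item[(iii)] for $\mu=\mathbf 1_{D_\Theta}\rho^\delta\dd A$, if and only if $\delta>p-2$.
\end{enumerate}
For $p=2$, case {\rm(b)} of Theorem \ref{th:main} occurs for a bounded positive weight on $D_\Theta$.
\end{corollary}

The square cannot be enlarged, even at random times.

\begin{theorem}\label{th:natural}
Almost surely, for every $t>0$ and every open disc $B$ meeting $\partial D$,
\[
\int_{B\cap D}|Z(t,s)|^2\,d(s)\dd A(s)=\infty .
\]
In particular, $Z(t)$ has no holomorphic continuation across any point of $\partial D$.
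\end{theorem}

If $\psi_0\in W^{-1,2}(0,\pi)$, then $\T_t\psi_0$ is entire for $t>0$, and it depends continuously on $t>0$ in $C(\overline D)$. So parts (b) and (c) of Theorem \ref{th:main}, and Theorem \ref{th:natural}, also hold for $\psi$ on $t>0$. To include $t=0$ we use the following notion.

\begin{definition}
A Hilbertian weighted Bergman space $X$ on $D$ or $D_\Theta$ is a \emph{state space} for \eqref{eq:D} if $Z$ is almost surely continuous in $X$, and some strongly continuous semigroup on $X$ agrees with $\T$ on $X\cap L^2(0,\pi)$.
\end{definition}

In a state space, $\psi\in C([0,\infty);X)$ almost surely for every $\psi_0\in X$. Put
\[
X_{\alpha,\delta}=A^2(D,d^\alpha\rho^{\delta-\alpha}),\qquad A^2_\delta(D_\Theta)=A^2(D_\Theta,\rho^\delta).
\]
The exponent $\alpha$ governs the sides of $D$, and $\delta$ governs the vertices $0$ and $\pi$. The space $X_{\alpha,\delta}$ embeds continuously in $A^2_\delta(D_\Theta)$ for every $\Theta<\pi/4$.

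\begin{theorem}\label{th:state}
The space $X_{\alpha,\delta}$ is a state space for \eqref{eq:D} if and only if
\[
\alpha>1,\qquad 0<\delta<2,\qquad \delta\le\alpha .
\]
For $0<\Theta<\pi/4$, the space $A_\delta^2(D_\Theta)$ is a state space if and only if $0<\delta<2$.
\end{theorem}

Theorem \ref{th:main} covers all measures and exponents. Theorem \ref{th:state} is restricted to power weights and $p=2$: we do not characterize the general weights for which the semigroup is bounded.

Now replace the boundary conditions in \eqref{eq:D} by
\begin{equation}\label{eq:N}
\partial_x\psi(t,0)=\dot W^0_t,\qquad \partial_x\psi(t,\pi)=\dot W^\pi_t .
\end{equation}
Denote by $\T^N$ and $Z^N$ the corresponding semigroup and stochastic convolution, and define state spaces as before. For a space $X$, let $X^{(1)}$ consist of the holomorphic $f$ with $f,f'\in X$. The next result extends \cite[Theorem 2.3]{MRT}.

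\begin{theorem}\label{th:neumann}
Assertions {\rm(a)--(c)} of Theorem \ref{th:main} hold with $Z^N$ and $L^p(\mu)^{(1)}$ in place of $Z$ and $L^p(\mu)$. Almost surely, $\partial D$ is a natural boundary of $Z^N(t)$ for all $t>0$. If $X$ is $X_{\alpha,\delta}$ or $A^2_\delta(D_\Theta)$, then $X^{(1)}$ is a state space for the Neumann problem if and only if $X$ is a state space for \eqref{eq:D}.
\end{theorem}

\subsection{Plan of the proofs}

At a point $s$, the field $Z$ has size $1/d(s)$, and it varies little over times much shorter than $d(s)^2$. On the layer $E_j$ the number of essentially different times is therefore a power of $1/r_j$, whose logarithm is of order $2^j$. This explains the factor $2^{jp/2}$ in $J(\mu)$. The proof has four steps.
\begin{enumerate}
\item We estimate the boundary kernel up to $\partial D$, and show that the input map into $L^p(E_j,\mu)$ has norm comparable to $\beta_j^{1/p}$ (Section \ref{se:det}).
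\item Gaussian isoperimetry then bounds the supremum in time on each layer. Conversely, we construct times at which infinitely many layers are simultaneously as large as this bound allows (Section \ref{se:main}).
\item We write the weight of $X_{\alpha,\delta}$ as a superposition of indicator functions of squares. An identity involving the four vertices of a square reduces the semigroup bound to an estimate on the real interval (Section \ref{se:state}).
\item Differentiation in $s$ transfers the results to the Neumann problem (Section \ref{se:neu}).
\end{enumerate}
Section \ref{se:back} collects background. Two appendices contain the weighted heat kernel estimates and the elementary properties of the Bergman spaces that we need.

\section{Background on the heat kernel and on Gaussian vectors}\label{se:back}

Let $g_t(s)=(4\pi t)^{-1/2}\e^{-s^2/4t}$. The Dirichlet heat kernel
\begin{equation}\label{eq:P}
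P_t(s,z)=\sum_{m\in\Z}\big[g_t(s-z-2m\pi)-g_t(s+z-2m\pi)\big]=\frac2\pi\sum_{n\ge1}\e^{-n^2t}\sin ns\,\sin nz
\end{equation}
is entire in $(s,z)$. The formula $\T_tf(s)=\int_0^\pi P_t(s,y)f(y)\dd y$ extends the semigroup to $L^1(\ell\dd x)$. For $t>0$ it maps this space continuously into the entire functions.

The boundary kernel is $K(\tau,s)=(k(\tau,s),k(\tau,\pi-s))$, where
\begin{equation}\label{eq:k}
k(\tau,s)=\sum_{m\in\Z}k_0(\tau,s+2m\pi)=\frac2\pi\sum_{n\ge1}n\e^{-n^2\tau}\sin ns,\qquad
k_0(\tau,s)=\frac{s\,\e^{-s^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}.
\end{equation}
For continuous boundary data $u=(u_0,u_\pi)$ and zero initial datum, the bounded solution of the heat equation is $\int_0^tK(t-\sigma,x)\cdot u(\sigma)\dd\sigma$; see \cite{Ca,HKT}. The dot denotes the bilinear product on $\C^2$.

For $s\in\overline D$ and $m\neq0$ we have $\Re(s+2m\pi)^2\ge m^2\pi^2$. Hence
\begin{equation}\label{eq:rem}
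|k(\tau,s)-k_0(\tau,s)|\lesssim \e^{-1/\tau},\qquad |k(\tau,s)|\lesssim\tau^{-3/2}\qquad(0<\tau\le T,\ s\in\overline D).
\end{equation}
Since $\Re s^2>0$ in $D$, the extension of $K$ by zero to $\tau\le0$ is smooth on $\R\times D$. It is holomorphic in $s$ and satisfies $\partial_\tau K=\partial_s^2K$. The stochastic convolution of \cite{DZ} is the trace on $(0,\pi)$ of
\begin{equation}\label{eq:Z}
Z(t,s)=\int_0^tK(t-\sigma,s)\cdot\dd W_\sigma=\int_0^t\partial_\tau K(t-\sigma,s)\cdot W_\sigma\dd\sigma .
\end{equation}
The last integral is defined pathwise. It is smooth in $(t,s)$ and holomorphic in $s$, and $\partial_tZ$ is the Wiener integral of $\partial_s^2K$. We also use the time-reversed input map
\[
(\Lambda h)(s)=\int_0^TK(\tau,s)\cdot h(\tau)\dd\tau\qquad(h\in L^2(0,T;\C^2),\ s\in D).
\]
For $t\le T$ and a compact set $F\subset D$, $Z(t)$ is a centred Gaussian vector in $C(F)$. The unit ball of its Cameron--Martin space consists of the functions $\Lambda h$ with $h$ real, supported in $[0,t]$, and $\|h\|_{L^2}\le1$.

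We need the following consequence of the Gaussian isoperimetric inequality \cite{Bo}; see also \cite[Section 4.3]{Bog}.

\begin{theorem}\label{th:borell}
Let $\xi$ be a centred Gaussian vector in a separable real Banach space, and let $\mathcal K$ be the unit ball of its Cameron--Martin space. If $\mathcal A$ is closed and $\PP(\xi\in\mathcal A)\ge1/2$, then $\PP(\xi\notin\mathcal A+\lambda\mathcal K)\le\e^{-\lambda^2/2}$ for all $\lambda>0$.
\end{theorem}

\section{From the input map to Carleson measures}\label{se:det}

\begin{lemma}\label{le:kernel}
For $s\in D$, $t\in[1/T,T]$ and $l=1,2$,
\[
\|K(\cdot,s)\|_{L^2(0,t)}\asymp d(s)^{-1},\qquad \|\partial_s^lK(\cdot,s)\|_{L^2(0,T)}\lesssim d(s)^{-1-l}.
\]
\end{lemma}

\begin{proof}
Put $R=\Re s^2\in(0,\pi^2)$. The substitution $v=R/2\tau$ and \eqref{eq:geom} give
\[
\int_0^t|k_0(\tau,s)|^2\dd\tau=\frac{|s|^2}{\pi R^2}\Big(1+\frac R{2t}\Big)\e^{-R/2t}\asymp a_s^{-2}.
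\]
By \eqref{eq:rem} and the symmetry $s\mapsto\pi-s$, we get $c/d-C\le\|K(\cdot,s)\|_{L^2(0,t)}\le C/d$. This proves the first claim outside a compact subset of $D$. On that subset, the continuous function $s\mapsto\|K(\cdot,s)\|_{L^2(0,1/T)}$ does not vanish. Indeed, $k(\cdot,s)$ is real analytic on $(0,\infty)$, and $\e^\tau k(\tau,s)\to\frac2\pi\sin s\ne0$ as $\tau\to\infty$. The second claim follows from the first by Cauchy's formula on the circle of centre $s$ and radius $d(s)/2$.
\end{proof}

For $a,b>0$ with $a+b<\pi$, let $D(a,b)=\{s\in D: a_s>a,\ b_s>b\}$. This is the square with diagonal $(a,\pi-b)$. Let $s_\pm$ be its two nonreal vertices.

\begin{lemma}\label{le:vertex}
Let $u(t,s)$ be smooth, holomorphic in $s\in D$, and satisfy $\partial_tu=\partial_s^2u$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_{D(a,b)}|u|^2\dd A=|u(t,a)|^2+|u(t,\pi-b)|^2-|u(t,s_+)|^2-|u(t,s_-)|^2 .
\]
\end{lemma}

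\begin{proof}
Write $s=a+\e^{i\pi/4}\xi+\e^{-i\pi/4}\eta$. Then $\dd A=\dd\xi\dd\eta$, and $D(a,b)$ becomes a coordinate square. We have $u_{\xi\eta}=\partial_s^2u$, and $u_\xi\overline{u_\eta}=i|\partial_su|^2$ is purely imaginary. Therefore
\[
\partial_\xi\partial_\eta|u|^2=2\Re(u_{\xi\eta}\bar u)+2\Re(u_\xi\overline{u_\eta})=\partial_t|u|^2 .
\]
Integrate in $\xi$ and $\eta$.
\end{proof}

As a first application we recover the known boundedness of the input map \cite{HKT}:
\begin{equation}\label{eq:contr}
\|\Lambda h\|_{A^2(D)}\le\|h\|_{L^2(0,T)} .
\end{equation}
Indeed, for $h\in C_c^\infty(0,T)$ let $u$ be the solution with zero initial datum and boundary data $h(T-t)$, so that $u(T)=\Lambda h$. Integrate the identity over $[0,T]$ with $a=b=\eps$, discard the negative terms, and let $\eps\to0$. The general case follows by density and Fatou's lemma.

For a Borel set $E$ relatively compact in $D$, write
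\[
\|f\|_E=\Big(\int_E|f|^p\dd\mu\Big)^{1/p},\qquad \Gamma(E)=\sup\{\|\Lambda h\|_E:\ \|h\|_{L^2(0,T)}\le1\}.
\]
We have $\|f+g\|_E\le C_p(\|f\|_E+\|g\|_E)$ with $C_p=\max(1,2^{1/p-1})$. Put $\Gamma_j=\Gamma(E_j)$. The main result of this section is the following.

\begin{proposition}\label{pr:carleson}
We have $\Gamma_j^p\asymp\beta_j$, uniformly in $j\ge0$ and $\mu$.
\end{proposition}

\begin{proof}
All sums run over $\mathcal Q_j$. By the converse H\"older inequality if $p<2$, and since $\ell^2\subset\ell^p$ if $p\ge2$,
\begin{equation}\label{eq:beta}
\beta_j=\max\Big\{\sum_Q\nu(Q)|x_Q|^p:\ \sum_Q|x_Q|^2\le1\Big\}.
\end{equation}
The sets $\bigcup_{s\in Q}B(s,d(s)/2)$ have bounded overlap. The sub-mean value inequality and \eqref{eq:contr} therefore give
\begin{equation}\label{eq:bessel}
\sum_Q\sup_Q\,(d\,|\Lambda h|)^2\lesssim\|\Lambda h\|^2_{A^2(D)}\le\|h\|^2_{L^2}.
\end{equation}
Since $\|\Lambda h\|^p_{E_j}\le\sum_Q\nu(Q)\sup_Q(d|\Lambda h|)^p$, it follows that $\Gamma_j^p\lesssim\beta_j$.

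For the converse, put $h_z=d(z)\overline{K(\cdot,z)}$ for $z\in D$. Then $\Lambda h_z(s)=d(z)\langle K(\cdot,s),K(\cdot,z)\rangle_{L^2}$. By Lemma \ref{le:kernel}, there is $\eta\in(0,1/2)$, depending only on $T$, such that
\[
|\Lambda h_z(s)|\gtrsim 1/d(s)\qquad(|s-z|\le\eta\,d(z)).
\]
Split each cell $Q$ of generation $n$ into boundedly many pieces of diameter at most $\eta2^{-n-1}$. Choose a nonempty piece $Q'$ with $\nu(Q')\gtrsim\nu(Q)$ and a point $z_Q\in Q'$, and write $h_Q=h_{z_Q}$.

We have $\langle h,h_Q\rangle=d(z_Q)\Lambda h(z_Q)$. By \eqref{eq:bessel} and duality, $\|\sum_Q x_Qh_Q\|^2\lesssim\sum_Q|x_Q|^2$ for all scalars $x_Q$. Let $\sum|x_Q|^2\le1$, and put $f=\Lambda\sum_Q\epsilon_Qx_Qh_Q$ with independent random signs $\epsilon_Q$. Then $\|f\|_{E_j}\lesssim\Gamma_j$.

On the other hand, $\max_\pm|v\pm v'|\ge|v'|$ for any $v,v'\in\C$. Averaging first over $\epsilon_Q$, we find for $s\in Q'$
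\[
\E|f(s)|^p\ge\tfrac12|x_Q\Lambda h_Q(s)|^p\gtrsim|x_Q|^pd(s)^{-p}.
\]
Integration against $\mu$ gives $\sum_Q\nu(Q)|x_Q|^p\lesssim\Gamma_j^p$. We conclude by \eqref{eq:beta}.
\end{proof}

\section{Proof of Theorem \ref{th:main}, Corollary \ref{co:weights} and Theorem \ref{th:natural}}\label{se:main}

Fix $T\ge1$. We begin with the probabilistic estimates on a single set.

\begin{lemma}\label{le:prob}
Let $E\subset\{d\ge r\}$ be a Borel set, where $r>0$. Let $t,t'\in[0,T]$, and let $M$ be a median of $\|Z(t)\|_E$.
\begin{enumerate}
\item[(i)] We have $\E\|Z(t)\|_E^p\lesssim\nu(E)$, and hence $M^p\lesssim\nu(E)$. If $t\ge1/T$, then
\[
\PP\big(\|Z(t)\|_E^p<\tfrac12\eps^p\nu(E)\big)\lesssim\eps\qquad(\eps>0),
\]
and hence $M^p\gtrsim\nu(E)$.
\item[(ii)] For $\lambda>0$, $\PP\big(\|Z(t)\|_E>C_p(M+\lambda\Gamma(E))\big)\le\e^{-\lambda^2/2}$. If $p\ge1$, then also $\PP\big(\|Z(t)\|_E<M-\lambda\Gamma(E)\big)\le\e^{-\lambda^2/2}$.
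\item[(iii)] There is a random variable $U_E$, not depending on $t,t'$, such that
\[
\|Z(t)-Z(t')\|_E\le|t-t'|^{1/2}U_E,\qquad \E\, U_E^p\lesssim r^{-2p}\nu(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The real and imaginary parts of $Z(t,s)$ are centred Gaussian variables, and their variances add up to $\|K(\cdot,s)\|^2_{L^2(0,t)}$. Lemma \ref{le:kernel} gives the moment bound. If $t\ge1/T$, one of the two variances is $\gtrsim d(s)^{-2}$, so $\PP(d(s)|Z(t,s)|<\eps)\lesssim\eps$. The random set $E'=\{s\in E:d(s)|Z(t,s)|<\eps\}$ thus satisfies $\E\,\nu(E')\lesssim\eps\nu(E)$. Since $\|Z(t)\|_E^p\ge\eps^p(\nu(E)-\nu(E'))$, Markov's inequality gives the claim.

(ii) Apply Theorem \ref{th:borell} in $C(\overline E)$ to the sets $\{f:\|f\|_E\le M\}$ and $\{f:\|f\|_E\ge M\}$.

(iii) Take $U_E^p=\int_E\|\partial_tZ(\cdot,s)\|_{L^2(0,T)}^p\dd\mu(s)$. The first inequality is Cauchy--Schwarz. Lemma \ref{le:kernel} gives $\E|\partial_tZ(t,s)|^2\lesssim d(s)^{-6}$. Hence $\E\|\partial_tZ(\cdot,s)\|^p_{L^2(0,T)}\lesssim d(s)^{-3p}$, by Jensen's inequality if $p\le2$, and by H\"older's inequality and Gaussian moments if $p>2$.
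\end{proof}

The next proposition produces the exceptional times. Put $\mathcal J=\{j\ge2:\Gamma_j\ge2^{-j}\}$.

\begin{proposition}\label{pr:fast}
Assume $I(\mu)<\infty$. There is $c>0$ such that, almost surely, the following holds for all large $j\in\mathcal J$. Every closed subinterval of $[0,T]$ of length $2r_j^{1/4}$ contains a closed interval of length $r_j^{12}$ on which
\[
\|Z(t)\|_{E_j}\ge c\,2^{j/2}\,\Gamma_j .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a nearly extremal input with short support.} Let $\eps_j=r_j^{1/2}$. Suppose that $h$ is supported in $[\eps_j,T]$ and $\|h\|\le1$. Then \eqref{eq:rem} gives $|\Lambda h|\lesssim1/\eps_j$ on $D$. As $\mu(E_j)\le r_j^pI(\mu)$, we get
\[
\|\Lambda h\|_{E_j}\lesssim r_j^{1/2}I(\mu)^{1/p},
\]
which is $o(\Gamma_j)$ along $\mathcal J$. Now take an input of norm one with $\|\Lambda h\|_{E_j}\ge\Gamma_j/2$. Split it into its part on $[\eps_j,T]$ and the real and imaginary parts of the rest. For large $j\in\mathcal J$, this yields a real $h_j$, supported in $[0,\eps_j]$, with
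\[
\|h_j\|_{L^2}=1,\qquad \|\Lambda h_j\|_{E_j}\gtrsim\Gamma_j .
\]

\emph{Step 2: repeated trials.} Let $N_j=r_j^{-1/4}$, which is an integer, and let $\lambda_j=(\log N_j)^{1/2}\asymp2^{j/2}$. Call \emph{basic} the intervals $[t_0,t_0+r_j^{1/4}]\subset[0,T]$ with $t_0\in r_j^{1/4}\Z$. There are at most $TN_j$ of them. In a basic interval consider the points $t_i=t_0+i\eps_j$, $1\le i\le N_j$, and put
\[
\zeta_i=\int_{t_{i-1}}^{t_i}h_j(t_i-\sigma)\cdot\dd W_\sigma,\qquad R_i=Z(t_i)-\zeta_i\,\Lambda h_j .
\]
The variable $\zeta_i$ is standard normal, and $\E[\zeta_iZ(t_i,s)]=\Lambda h_j(s)$. So $\zeta_i$ is uncorrelated with $R_i$ and with $W|_{[0,t_{i-1}]}$. All these are jointly Gaussian, so $\zeta_i$ is independent of the pair $(R_i,W|_{[0,t_{i-1}]})$.

For any function $R$ and any $v>0$,
\[
\max_\pm\|R\pm v\Lambda h_j\|_{E_j}\ge C_p^{-1}v\|\Lambda h_j\|_{E_j}.
\]
Since $\zeta_i$ is symmetric, it follows that, conditionally on $W|_{[0,t_{i-1}]}$, the event
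\begin{equation}\label{eq:success}
\|Z(t_i)\|_{E_j}\ge C_p^{-1}\lambda_j\|\Lambda h_j\|_{E_j}
\end{equation}
has probability at least $\PP(\zeta_i\ge\lambda_j)$. For large $j$ this is at least $N_j^{-3/4}$. So \eqref{eq:success} fails for all $i$ with probability at most $\exp(-N_j^{1/4})$. The series $\sum_jTN_j\exp(-N_j^{1/4})$ converges. By the Borel--Cantelli lemma, almost surely, for all large $j\in\mathcal J$, every basic interval contains a point satisfying \eqref{eq:success}.

\emph{Step 3: persistence.} Lemma \ref{le:prob}(iii) with $r=r_j^2$ gives $\PP(U_{E_j}>r_j^{-5})\lesssim r_j^pI(\mu)$. Hence, almost surely, for large $j$,
\[
\|Z(t)-Z(t')\|_{E_j}\le r_j\qquad(t,t'\in[0,T],\ |t-t'|\le r_j^{12}).
\]
Along $\mathcal J$ we have $r_j=o(\Gamma_j)$. Finally, an interval of length $2r_j^{1/4}$ contains a basic interval, hence a point $t_i$ satisfying \eqref{eq:success}. It also contains one of the two intervals of length $r_j^{12}$ with endpoint $t_i$.
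\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Given $t>0$, take $T\ge\max(t,1/t)$. Apply Lemma \ref{le:prob}(i) to $E=\{d\ge r\}$ and let $r\to0$. Since $\nu(E)\to\infty$, we obtain $\PP(Z(t)\in L^p(\mu))\lesssim\eps$ for every $\eps>0$.

(c) The grid $r_j^8\Z\cap[0,T]$ has at most $2Tr_j^{-8}$ points. By Lemma \ref{le:prob}(i) and (ii), the maximum of $\|Z(t)\|_{E_j}$ over this grid is $\lesssim\nu(E_j)^{1/p}+\Gamma_j\xi_j$, where $\xi_j\ge0$ satisfies
\[
\PP(\xi_j>\lambda)\le2Tr_j^{-8}\e^{-\lambda^2/2}.
\]
Thus $\E\,\xi_j^p\lesssim(\log(1/r_j))^{p/2}\lesssim2^{jp/2}$. By Lemma \ref{le:prob}(iii), passing from the grid to $[0,T]$ costs $r_j^4U_{E_j}$, whose $p$-th moment is $\lesssim\nu(E_j)$. With Proposition \ref{pr:carleson} we obtain
\[
\E\sup_{t\le T}\|Z(t)\|^p_{E_j}\lesssim\nu(E_j)+2^{jp/2}\beta_j .
\]
On the remaining set $E_{-1}=\{d>1/2\}$, Lemma \ref{le:prob}(iii) with $t'=0$ gives the bound $\nu(E_{-1})$. Therefore
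\begin{equation}\label{eq:upper}
\E\sum_{j\ge-1}\sup_{t\le T}\|Z(t)\|_{E_j}^p\lesssim I(\mu)+J(\mu).
\end{equation}
If the right side is finite, then almost surely $\sum_j\mathbf 1_{E_j}Z(t)$ converges in $L^p(\mu)$ uniformly on $[0,T]$. Each term is continuous in $t$, so (c) follows.

(b) The assertion for fixed $t$ follows from Lemma \ref{le:prob}(i). By Proposition \ref{pr:carleson}, the series $\sum_j2^{jp/2}\Gamma_j^p$ diverges. The indices outside $\mathcal J$ contribute a finite amount. Hence the series diverges along the set $\{j_1<j_2<\cdots\}$ of those $j\in\mathcal J$ which lie in a suitable residue class modulo $6$.

Since $r_{j+6}=r_j^{64}$, we have $2r_{j_{l+1}}^{1/4}\le r_{j_l}^{12}$. Fix an outcome for which Proposition \ref{pr:fast} holds, and any open interval in $(0,T)$. Starting from a large index $l_0$, the proposition provides nested closed subintervals such that $\|Z(t)\|_{E_{j_l}}\ge c2^{j_l/2}\Gamma_{j_l}$ on the $l$-th one. At their common point $t$,
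\[
\int_D|Z(t,s)|^p\dd\mu(s)\ge c^p\sum_{l\ge l_0}2^{j_lp/2}\Gamma_{j_l}^p=\infty .
\]
Letting $T$ run over the integers shows that the exceptional set is dense. It is a $G_\delta$ set because $t\mapsto\int|Z(t)|^p\dd\mu$ is lower semicontinuous, by Fatou's lemma.

Suppose that $Z$ has a continuous version. Then, almost surely, $\int|Z(t)|^p\dd\mu$ is bounded over the rational $t\in[0,T]$. By lower semicontinuity it is bounded on $[0,T]$. This excludes cases (a) and (b).

It remains to prove \eqref{eq:two}. Denote its left side by $\mathcal E(\mu)$. The upper bound follows from \eqref{eq:upper}. Lemma \ref{le:prob}(i) gives $I(\mu)\lesssim\mathcal E(\mu)$. If the lower bound failed, then by homogeneity there would be measures $\mu_l$ with $\mathcal E(\mu_l)\le2^{-l}$ and $I(\mu_l)+J(\mu_l)\ge l$. Their sum $\mu$ would satisfy $\mathcal E(\mu)\le1$ and $I(\mu)<\infty$, while $J(\mu)=\infty$ by monotonicity. This contradicts (b).
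\end{proof}

\begin{proof}[Proof of Corollary \ref{co:weights}]
We integrate over the level sets $\{d=r\}$, $r\le1/2$. These are boundaries of squares and have length $\asymp1$.

(i) The condition in the statement is equivalent to $I(\mu)<\infty$. Assume that it holds. A level set meets a cell $Q$ of generation $n$ in a length $\lesssim2^{-n}$, so $\nu(Q)\lesssim2^{-n}\nu(L_n)$. Since $q>1$,
\[
\beta_j\le\big(\max_{\mathcal Q_j}\nu(Q)\big)^{1-1/q}I(\mu)^{1/q}\lesssim r_j^{1-1/q}I(\mu).
\]
Hence $J(\mu)<\infty$.

(ii) Here $\nu(L_n)\asymp2^{-n(\alpha-p+1)}\int_{2^{-n}}^1x^{\delta-\alpha}\dd x$. Thus $\sigma_n\lesssim\nu(L_n)\lesssim n\sigma_n$, where
\[
\sigma_n=2^{-n(\alpha-p+1)}+2^{-n(\delta-p+2)}.
\]
So $I(\mu)<\infty$ exactly in the stated range. In that range $\nu(L_n)$ decays exponentially, and $\beta_j\le\nu(E_j)$ gives $J(\mu)<\infty$.

(iii) The set $\{d=r\}\cap D_\Theta$ has length $\asymp r$, so $\nu(L_n)\asymp2^{-n(\delta-p+2)}$. We conclude as in (ii).

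For the last assertion, let $p=2$ and $\mu=\mathbf 1_{D_\Theta}\omega(d)\dd A$, where
\[
\omega(r)=r+\sum_{j\ge0}2^{-j}\mathbf 1_{(r_j/2,\,r_j]}(r).
\]
Then $\nu(L_n)\asymp1/n$ if $n$ is a power of $2$, and $\nu(L_n)\asymp2^{-n}$ otherwise. Hence $I(\mu)<\infty$. Only boundedly many cells of each generation meet $D_\Theta$, so $\beta_j\gtrsim2^{-j}$ and $J(\mu)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:natural}]
It suffices to treat one disc $B$ from a countable base, and times in $[1/T,T]$. Take $p=2$, $\mu=d\dd A$ and $F_n=B\cap L_n$. For large $n$ we have $\nu(F_n)\asymp1$, with constants depending on $B$. By \eqref{eq:contr}, $\Gamma(F_n)\le2^{-n/2}$. Lemma \ref{le:prob}(i) and (ii) give $\eta>0$ such that
\[
\PP\big(\|Z(t)\|_{F_n}<\eta\big)\le\exp(-\eta^22^{n-1})\qquad(1/T\le t\le T,\ n\text{ large}).
\]
By the Borel--Cantelli lemma, almost surely, for large $n$, we have $\|Z(t)\|_{F_n}\ge\eta$ at all points of a grid of mesh $2^{-8n}$ in $[1/T,T]$. Since $\E\,U_{F_n}^2\lesssim2^{4n}$, we also have $U_{F_n}\le2^{3n}$ for large $n$. Hence $\|Z(t)\|_{F_n}\ge\eta-2^{-n}$ on the whole of $[1/T,T]$. Summing the squares over $n$ completes the proof.
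\end{proof}

\section{Proof of Theorem \ref{th:state}}\label{se:state}

Let $X$ be $X_{\alpha,\delta}$ or $A^2_\delta(D_\Theta)$. By Corollary \ref{co:weights}, $Z$ is continuous in $X$ exactly when $\delta>0$ and, in the first case, $\alpha>1$. We assume these conditions throughout this section. The weight of $X$ is then $\lesssim\rho^\delta$, so $A^2(D)$ embeds continuously in $X$. The question is whether
\begin{equation}\label{eq:bound}
\|\T_tf\|_X\lesssim\|f\|_X\qquad(0<t\le1).
\end{equation}

\begin{lemma}\label{le:poly}
If $f$ is a polynomial, then $\T_tf\to f$ in $A^2(D)$ as $t\to0$.
\end{lemma}

\begin{proof}
The polynomial $v(t,s)=\sum_nt^nf^{(2n)}(s)/n!$ solves the heat equation and tends to $f$ uniformly on $D$. The difference $v(t)-\T_tf$ has zero initial datum and the boundary data of $v$. For $t\le T$ it therefore equals $\Lambda h$, where
\[
h(\tau)=\mathbf 1_{(0,t)}(\tau)\big(v(t-\tau,0),v(t-\tau,\pi)\big).
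\]
As $\|h\|_{L^2}=O(\sqrt t)$, we conclude by \eqref{eq:contr}.
\end{proof}

\begin{proposition}\label{pr:yes}
Assume that $\delta<2$ and, if $X=X_{\alpha,\delta}$, that $\delta\le\alpha$. Then \eqref{eq:bound} holds for all polynomials $f$.
\end{proposition}

\begin{proof}
\emph{The square.} On $(0,\pi)^2$ define
\[
G(a,b)=H(a,b)^\alpha(\pi-a)^{\delta-\alpha}(\pi-b)^{\delta-\alpha},\qquad H(a,b)=\frac{ab}{a+b}.
\]
By \eqref{eq:geom}, $G(a_s,b_s)\asymp d^\alpha\rho^{\delta-\alpha}$. The derivatives $H_a=b^2/(a+b)^2$, $H_b=a^2/(a+b)^2$ and $H_{ab}=2ab/(a+b)^3$ are positive. Since $\alpha>1$ and $\delta\le\alpha$, the product rule gives $G_{ab}\ge0$. Moreover,
\[
G_a=G\cdot\Big(\frac{\alpha b}{a(a+b)}+\frac{\alpha-\delta}{\pi-a}\Big),\qquad G(0^+,b)=0,\qquad G_a(a,0^+)=0 .
\]
It follows that $G(a,b)$ is the integral of $G_{ab}$ over $(0,a)\times(0,b)$. Let $\Delta=\{a,b>0,\ a+b<\pi\}$. By Tonelli's theorem, for every $u\in X$,
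\begin{equation}\label{eq:super}
\|u\|_X^2\asymp\int_D|u(s)|^2G(a_s,b_s)\dd A(s)=\iint_\Delta G_{ab}(a,b)\int_{D(a,b)}|u|^2\dd A\,\dd a\dd b .
\end{equation}
Since $G(a,\pi-a)\asymp\ell(a)^\delta$, the first marginal of $G_{ab}$ on $\Delta$ satisfies
\[
\int_0^{\pi-a}G_{ab}(a,b)\dd b=G_a(a,\pi-a)\lesssim\ell(a)^{\delta-1}.
\]
By symmetry the same bound holds for the second marginal. Lemmas \ref{le:vertex} and \ref{le:poly} give
\[
\int_{D(a,b)}|\T_tf|^2\dd A\le\int_{D(a,b)}|f|^2\dd A+\int_0^t\big(|\T_\sigma f(a)|^2+|\T_\sigma f(\pi-b)|^2\big)\dd\sigma .
\]
Inserting this in \eqref{eq:super}, we obtain
\[
\|\T_tf\|_X^2\lesssim\|f\|_X^2+\int_0^t\!\!\int_0^\pi|\T_\sigma f(x)|^2\ell(x)^{\delta-1}\dd x\dd\sigma .
\]
By Lemmas \ref{le:smooth} and \ref{le:space}(i), the last term is $\lesssim\|f\|_X^2$.

\emph{The rhombus.} Parametrize $D_\Theta$ by $s=x+i\lambda\ell(x)$, with $0<x<\pi$ and $|\lambda|<\tan\Theta$. Then $\rho^\delta\dd A\asymp\ell(x)^{1+\delta}\dd x\dd\lambda$. It suffices to integrate the estimate of Lemma \ref{le:line} in $\lambda$.
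\end{proof}

\begin{proposition}\label{pr:no}
Assume that $\delta\ge2$, or that $X=X_{\alpha,\delta}$ and $\delta>\alpha$. Then \eqref{eq:bound} does not hold uniformly over the functions holomorphic near $\overline D$.
\end{proposition}

\begin{proof}
Suppose that $\delta\ge2$, and take $f_\eps(s)=(s+\eps)^{-2}$. The weight is $\lesssim|s|^2$, so $\|f_\eps\|_X^2\lesssim\log(1/\eps)$. The sine series in \eqref{eq:P} gives
\[
P_1(\pi/2,y)\ge\frac2\pi\Big(\e^{-1}-\sum_{n\ge3}n\e^{-n^2}\Big)\sin y\gtrsim\sin y .
\]
Hence $\|\T_1f_\eps\|_X\gtrsim\T_1f_\eps(\pi/2)\gtrsim\log(1/\eps)$. This contradicts \eqref{eq:bound} as $\eps\to0$.

Suppose now that $X=X_{\alpha,\delta}$ and $\delta>\alpha$. We use a wave packet which travels along a side of $D$. Fix $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$, and put
\[
f_\eps(s)=\eps\int k(\eps\tau,s)\chi(\tau)\dd\tau,\qquad F_\lambda(s)=\int k_0(\lambda+\tau,s)\chi(\tau)\dd\tau\quad(\lambda\ge0).
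\]
By \eqref{eq:k}, $\T_tk(\tau,\cdot)=k(t+\tau,\cdot)$ and $\eps k_0(\eps\tau,s)=k_0(\tau,s/\sqrt\eps)$. For fixed $\lambda$ and $\eps\to0$, \eqref{eq:rem} then gives, uniformly on $D$,
\begin{equation}\label{eq:packet}
\T_{\lambda\eps}f_\eps(s)=F_\lambda(s/\sqrt\eps)+O\big(\e^{-1/((\lambda+2)\eps)}\big).
\end{equation}
We can write $F_0(s)=s\int\e^{-s^2v}\tilde\chi(v)\dd v$ with $\tilde\chi\in C_c^\infty(0,\infty)$. Integration by parts shows that $F_0$ decays faster than any power of $|s|$ on $\{\Re s^2\ge0\}$. Since the weight is $\lesssim|s|^\delta$, we get
\[
\|f_\eps\|_X^2\lesssim\eps^{1+\delta/2}.
\]

For large $\lambda$, consider the rectangle
\[
\Pi_\lambda=\{\e^{i\pi/4}\lambda\xi+\e^{-i\pi/4}\eta:\ \tfrac12<\xi,\eta<1\},
\]
of area $\lambda/4$. On it $s^2=i\lambda^2\xi^2+2\lambda\xi\eta-i\eta^2$, so for $1<\tau<2$
\[
\frac{s^2}{4(\lambda+\tau)}=\frac{i\xi^2(\lambda-\tau)}4+\frac{\xi\eta}2+O(1/\lambda).
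\]
As $0<\xi^2\tau/4<1/2$, we have $|\int\e^{i\xi^2\tau/4}\chi(\tau)\dd\tau|\ge\cos(1/2)$. Therefore $|F_\lambda|\gtrsim\lambda^{-1/2}$ on $\Pi_\lambda$.

For small $\eps$, the rectangle $\sqrt\eps\,\Pi_\lambda$ lies in $D$, and on it $d\asymp\sqrt\eps$ and $\rho\asymp\lambda\sqrt\eps$. So \eqref{eq:packet} yields, for all sufficiently small $\eps$,
\[
\|\T_{\lambda\eps}f_\eps\|_X^2\gtrsim\lambda^{\delta-\alpha}\eps^{1+\delta/2},
\]
with a constant independent of $\lambda$. Since $\lambda$ is arbitrarily large, \eqref{eq:bound} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:state}]
A strongly continuous semigroup is bounded on $[0,1]$. Proposition \ref{pr:no} therefore shows that the conditions are necessary.

Conversely, assume that they hold. By Lemma \ref{le:space}, the polynomials are dense in $X$, and $X$ embeds continuously in $L^1(\ell\dd x)$. Proposition \ref{pr:yes} and Fatou's lemma then give \eqref{eq:bound} for all $f\in X$. So $\T$ restricts to a locally bounded semigroup on $X$. By Lemma \ref{le:poly} it is strongly continuous on a dense subspace, and hence on $X$.
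\end{proof}

\section{Proof of Theorem \ref{th:neumann}}\label{se:neu}

The stochastic convolution for \eqref{eq:N} is given by \eqref{eq:Z} with $K$ replaced by
\[
\big(k^N(\tau,s),-k^N(\tau,\pi-s)\big),\qquad k^N(\tau,s)=-2\sum_{m\in\Z}g_\tau(s+2m\pi).
\]
It is smooth on $[0,\infty)\times D$ and holomorphic in $s$. Since $\partial_sk^N=k$, we have $\partial_sZ^N=Z$. The assertion on the natural boundary therefore follows from Theorem \ref{th:natural}.

To obtain (a)--(c), it is enough to check that $Z^N$ is almost surely continuous in $L^p(\mu)$ whenever $I(\mu)<\infty$. By Corollary \ref{co:weights}(i), $Z$ is almost surely bounded on $[0,T]$ in $A^2(D,d^{3/2})$. The sub-mean value inequality gives $|Z(t,s)|\le Cd(s)^{-7/4}$, with a random constant $C$. Integrating along the segment from $\pi/2$ to $s$ and using \eqref{eq:dil}, we get $|Z^N(t,s)|\le C'd(s)^{-3/4}$ for $t\le T$. Continuity follows by dominated convergence.

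We turn to the state spaces. If either $X$ or $X^{(1)}$ is a state space, then $Z$ is continuous in $X$. So we may make the standing assumptions of Section \ref{se:state}. By Lemma \ref{le:space}(iii), $Z^N$ is then continuous in $X^{(1)}$.

Let $f$ be holomorphic with $f'\in L^1(\ell\dd x)$. By Fubini's theorem,
\begin{equation}\label{eq:L1}
\|f-f(\pi/2)\|_{L^1(0,\pi)}\le\|f'\|_{L^1(\ell\dd x)}.
\end{equation}
In particular, $\ell f$ tends to zero along some sequence approaching each endpoint. Integration by parts gives $\int_0^\pi f'\sin nx\dd x=-n\int_0^\pi f\cos nx\dd x$. Comparing Fourier series, we find
\begin{equation}\label{eq:inter}
(\T_t^Nf)'=\T_tf',\qquad \int_0^\pi\T^N_tf\dd x=\int_0^\pi f\dd x .
\end{equation}

Suppose that $X$ is a state space, so that $\delta<2$. By Lemma \ref{le:space} and \eqref{eq:L1}, the map $f\mapsto(f',\int_0^\pi f)$ is an isomorphism from $X^{(1)}$ onto $X\times\C$. By \eqref{eq:inter} it conjugates $\T^N$ to $\T\oplus\mathrm{Id}$. Hence $\T^N$ is strongly continuous on $X^{(1)}$.

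Conversely, suppose that $X^{(1)}$ is a state space. Let $f$ be holomorphic near $\overline D$. Apply \eqref{eq:inter} and Lemma \ref{le:space}(iii) to the primitive of $f$ vanishing at $\pi/2$. This gives \eqref{eq:bound}, uniformly in $f$. By Proposition \ref{pr:no} and Theorem \ref{th:state}, $X$ is a state space. \qed

\section{Appendix I: Two weighted estimates for the heat kernel}

\begin{lemma}\label{le:smooth}
For $0<\delta<2$,
\[
\int_0^\infty\!\!\int_0^\pi|\T_tf(x)|^2\ell(x)^{\delta-1}\dd x\dd t\lesssim\int_0^\pi|f(y)|^2\ell(y)^{\delta+1}\dd y .
\]
\end{lemma}

\begin{proof}
By linearity and symmetry, we may assume that $f$ is supported in $(0,\pi/2]$, where $\ell(y)=y$. The maximum principle gives $0\le P_t(x,y)\le g_t(x-y)-g_t(x+y)$. By Frullani's integral,
\[
\int_0^\infty\big(g_t(x-y)-g_t(x+y)\big)^2\dd t=\kappa(y/x)^2,\qquad \kappa(r)^2=\frac1{2\pi}\log\frac{1+r^2}{|1-r^2|}.
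\]
The function $\kappa$ is locally integrable. It is $O(r)$ at $0$ and $O(1/r)$ at infinity. Put $V(x)=(\int_0^\infty|\T_tf(x)|^2\dd t)^{1/2}$. Minkowski's inequality, used twice, gives
\[
V(x)\le x\int_0^\infty\kappa(r)|f(rx)|\dd r,\qquad
\|V\|_{L^2(x^{\delta-1}\dd x)}\le\|f\|_{L^2(y^{\delta+1}\dd y)}\int_0^\infty\kappa(r)r^{-1-\delta/2}\dd r .
\]
The last integral is finite because $0<\delta<2$. This handles $x\le3\pi/4$, where $\ell(x)\asymp x$.

For $x>3\pi/4$ we have $V(x)\lesssim\int y|f(y)|\dd y\lesssim\|f\|_{L^2(y^{\delta+1}\dd y)}$, again because $\delta<2$. Since $\ell^{\delta-1}$ is integrable, the proof is complete.
\end{proof}

\begin{lemma}\label{le:line}
Let $0<\delta<2$ and $0<\Theta<\pi/4$. For $|\lambda|<\tan\Theta$ put $\gamma(x)=x+i\lambda\ell(x)$. Then, uniformly in $\lambda$, in $t\in(0,1]$ and in entire functions $f$,
\[
\int_0^\pi|\T_tf(\gamma(x))|^2\ell(x)^{1+\delta}\dd x\lesssim\int_0^\pi|f(\gamma(y))|^2\ell(y)^{1+\delta}\dd y .
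\]
\end{lemma}

\begin{proof}
By Cauchy's theorem, $\T_tf(\gamma(x))=\int_0^\pi P_t(\gamma(x),\gamma(y))f(\gamma(y))\gamma'(y)\dd y$. Extend $\ell$ to an odd $2\pi$-periodic function, which is $1$-Lipschitz. Then $\gamma(\pm y+2m\pi)=\pm\gamma(y)+2m\pi$, and for all real $x,y$,
\[
\Re(\gamma(x)-\gamma(y))^2\ge(1-\tan^2\Theta)(x-y)^2,\qquad |\gamma(x)-\gamma(y)|\le\sqrt2\,|x-y| .
\]
For $x,y\in[0,\pi]$, each point $\pm y+2m\pi$ lies at distance at least $\max(|x-y|,(2|m|-2)\pi)$ from $x$. The image series in \eqref{eq:P} therefore gives
\[
|P_t(\gamma(x),\gamma(y))|+\sqrt t\,|\partial_zP_t(\gamma(x),\gamma(y))|\lesssim\Phi_t(x-y),\qquad\Phi_t(x)=t^{-1/2}\e^{-cx^2/t}.
\]
Here $c=c(\Theta)>0$ may decrease from line to line.

The kernel $P_t(s,z)$ vanishes at $z=0$ and $z=\pi$. When $\ell(y)\le\sqrt t$, we integrate the derivative bound along $\gamma$ from the nearest endpoint. In all cases we obtain
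\[
|P_t(\gamma(x),\gamma(y))|\lesssim\min\big(1,\ell(y)/\sqrt t\big)\,\Phi_t(x-y).
\]
Let $\theta=(1+\delta)/2$. Since $\ell(x)\le\max(\ell(y),\sqrt t)\,(1+|x-y|/\sqrt t)$, it follows that
\[
\frac{\ell(x)^\theta}{\ell(y)^\theta}|P_t(\gamma(x),\gamma(y))|\lesssim\Phi_t(x-y)+\Phi_t(x-y)\Big(\frac{\ell(y)}{\sqrt t}\Big)^{1-\theta}\mathbf 1_{\{\ell(y)\le\sqrt t\}} .
\]
By Young's inequality, the first kernel on the right is bounded on $L^2(0,\pi)$, uniformly in $t$. The square of the Hilbert--Schmidt norm of the second is $\lesssim\int_0^1v^{1-\delta}\dd v<\infty$.
\end{proof}

\section{Appendix II: Elementary properties of the weighted spaces}

For $s\in D$ and $0\le r\le1$ put $s_r=\pi/2+r(s-\pi/2)$. The function $d$ is concave on $D$ and is maximal at $\pi/2$. Hence $d(s_r)\ge\max\big(d(s),(1-r)d(\pi/2)\big)$, and so
\begin{equation}\label{eq:dil}
d(s_r)\gtrsim d(s)+1-r .
\end{equation}

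\begin{lemma}\label{le:space}
Let $\alpha,\delta>0$, and let $X$ be $X_{\alpha,\delta}$ or $A^2_\delta(D_\Theta)$.
\begin{enumerate}
\item[(i)] We have $\int_0^\pi|f|^2\ell^{1+\delta}\dd x\lesssim\|f\|_X^2$. If $\delta<2$, then $X$ embeds continuously in $L^1(\ell\dd x)$.
\item[(ii)] The polynomials are dense in $X$.
\item[(iii)] The map $f\mapsto(f',f(\pi/2))$ is an isomorphism from $X^{(1)}$ onto $X\times\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=A^2(\Omega,w)$.

(i) For a small fixed $\eta>0$, the discs $B_x=B(x,\eta\ell(x))$ lie in $\Omega$, and $w\asymp\ell(x)^\delta$ on $B_x$. Thus
\[
|f(x)|^2\ell(x)^{1+\delta}\lesssim\ell(x)^{-1}\int_{B_x}|f|^2w\dd A .
\]
Integrate in $x$, noting that $\int_{\{x:\,s\in B_x\}}\ell(x)^{-1}\dd x\lesssim1$ for every $s$. The embedding follows from the Cauchy--Schwarz inequality, as $\ell^{1-\delta}$ is integrable.

(ii) We have $|\rho(s_r)-\rho(s)|\lesssim1-r$. Together with \eqref{eq:dil} and $d\lesssim\rho$, this gives
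\[
\rho(s)\lesssim\rho(s_r),\qquad \frac{d(s_r)}{\rho(s_r)}\gtrsim\frac{d(s)+1-r}{\rho(s)+1-r}\gtrsim\frac{d(s)}{\rho(s)} .
\]
The weight is $(d/\rho)^\alpha\rho^\delta$ or $\rho^\delta$, so $w(s)\lesssim w(s_r)$. Put $f_r(s)=f(s_r)$. For $r\ge1/2$ and any Borel set $E\subset\Omega$, a change of variables gives
\begin{equation}\label{eq:dil2}
\int_E|f_r|^2w\dd A\lesssim\int_{\{s_r:\,s\in E\}}|f|^2w\dd A .
\end{equation}
Let $E$ be a thin neighbourhood of $\partial\Omega$ in $\Omega$. Then the right side is small, uniformly for $r$ near $1$. As $f_r\to f$ locally uniformly, we conclude that $f_r\to f$ in $X$. For $r<1$, the function $f_r$ is holomorphic near $\overline\Omega$, so by Runge's theorem it is a uniform limit of polynomials there. Since $w$ is bounded, (ii) follows.

(iii) We have $\|g_r\|_X\lesssim\|g\|_X$ for all $g\in X$ and $r\in[0,1]$. For $r\ge1/2$ this is \eqref{eq:dil2}. For $r<1/2$ it holds because point evaluations are uniformly bounded on compact subsets of $\Omega$. The formula
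\[
f(s)=f(\pi/2)+(s-\pi/2)\int_0^1f'(s_r)\dd r
\]
now gives $\|f\|_X\lesssim|f(\pi/2)|+\|f'\|_X$ for every holomorphic $f$. This proves (iii).
\end{proof}

\end{document}
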